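\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,natbib,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf Exact invariance of main effects to categorical modifiers for all designs and the largest class of convex losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interactions with categorical covariates, or \emph{cat-modifiers}, reveal group-specific effects but usually change the estimated main effects. \citet{Kowal2024} showed that abundance-based constraints (ABCs) prevent this change for least squares in two settings: two-way ANOVA, and one categorical variable under an equal-covariance condition. We remove these conditions and determine how far invariance extends beyond least squares. A generalization of ABCs, which we call \emph{mean-balance constraints}, leaves the estimate of every modified main effect exactly unchanged. This holds for any design, any set of cat-modifiers, and any canonical loss, including logistic and Poisson regression. Our main result is the converse, which needs no smoothness of the convex loss. Fix any one design and include all pairwise cat-modifiers. If the model is not saturated, then a continuous invariant identification exists if and only if the loss is canonical, and a linear one exists if and only if the loss is quadratic. If the model is saturated, then a continuous one exists if and only if the loss is a quasi-likelihood. In particular, none exists for quantile or Huber regression. We also obtain necessary and sufficient conditions for ABCs themselves, and extend the comparison of standard errors to all designs.
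\end{abstract}

\section{Introduction}\label{sec-intro}

An analyst who adds interactions to a regression usually finds that the main effects have moved and their standard errors (SEs) have grown. Part of this is an artifact of the constraints used to identify the coefficients. We ask when a better choice of constraints can eliminate the change altogether.

Let $\bm x\in\R^p$ be continuous covariates and let $\bm c=(c_1,\ldots,c_K)$ record $K\ge1$ categorical variables, where $C_k$ has $L_k\ge2$ levels and $p+K\ge2$. In the terminology of \citet{Kowal2024}, the \emph{main-only} model has linear predictor
\begin{equation}\label{main}
\xi(\bm x,\bm c)=\alpha_0^M+\bm x^\top\bm\alpha^M+\sum_{k=1}^K\beta^M_{k,c_k},
\end{equation}
and the \emph{cat-modified} model has linear predictor
\begin{equation}\label{cm}
\eta(\bm x,\bm c)=\alpha_0+\bm x^\top\bm\alpha+\sum_{k=1}^K\beta_{k,c_k}+\sum_{k=1}^K\sum_{j=1}^p x_j\gamma_{j,k,c_k}+\sum_{k<k'}\gamma_{k,k',c_k,c_{k'}}.
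\end{equation}
Each is fitted to data $\{(\bm x_i,\bm c_i,y_i)\}_{i=1}^n$ by minimizing a total loss, such as $\sum_i\rho\{y_i,\eta(\bm x_i,\bm c_i)\}$. Two cases will recur.

\begin{example}[ANCOVA]\label{ex-cts}
With $p=K=1$ and groups $r$, the cat-modified predictor is $\alpha_0+x\alpha_1+\beta_r+x\gamma_r$.
\end{example}

\begin{example}[Two-way ANOVA]\label{ex-cat}
With $p=0$, $K=2$ and levels $(r,s)$, the cat-modified predictor is $\alpha_0+\beta_{1,r}+\beta_{2,s}+\gamma_{rs}$.
\end{example}

Model \eqref{cm} is overparametrized. \emph{Abundance-based constraints} (ABCs) identify it by requiring each block of categorical coefficients to average to zero, in each of its categorical indices, under the sample proportions $\hat\pi$. They impose $\sum_r\hat\pi_r\gamma_r=0$ in Example~\ref{ex-cts} and $\sum_r\hat\pi_{rs}\gamma_{rs}=\sum_s\hat\pi_{rs}\gamma_{rs}=0$ in Example~\ref{ex-cat}. \citet[Theorems 2--5]{Kowal2024} proved that, under ABCs, the two models give the same least squares main effects in Example~\ref{ex-cat}, and the same slopes when $K=1$ and certain within-group covariances are equal. His Theorems 6 and 7 add that the SEs do not grow unless the estimated residual variance does. For the Gaussian linear model with linear constraints, \citet{KowalLee2026} have since given a unified condition on the covariates and constraints, and extended invariance to posterior distributions.

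Two limitations remain. First, observational data rarely satisfy the conditions exactly. In Table 1 of \citet{Kowal2024}, for instance, a slope with SE $0.007$ moves from $-0.036$ to $-0.030$. Second, as that paper notes in its conclusion, the theory is confined to squared error loss. Table~\ref{tab} shows that this matters: in a perfectly balanced logistic regression, adding one interaction reverses the sign of an ABC main effect.

\begin{table}[h]
\centering\small
\begin{tabular}{llr}
Model & Identification & $\hat\beta_{1,2}-\hat\beta_{1,1}$ (SE)\\\hline
Main-only & Any & $-1.060$ $(0.290)$\\
Cat-modified & Reference group $s=1$ & $2.398$ $(1.059)$\\
Cat-modified & ABCs & $0.352$ $(0.551)$\\
Cat-modified & Mean-balance constraints & $-1.060$ $(0.285)$\\\hline
\end{tabular}
\caption{\small Logistic regression for a constructed $2\times2$ table with 100 trials per cell and $1,10,70,30$ events in the cells $(r,s)=(1,1),(2,1),(1,2),(2,2)$. All SEs are sandwich SEs. The calculation is in Section~\ref{sec-calc}.}\label{tab}
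\end{table}

We address both limitations with \emph{mean-balance constraints} (MBCs), which balance the interactions on the scale of the mean. Our results are as follows.
\begin{enumerate}
\item {\bf All designs.} For canonical losses, MBCs make every modified main effect exactly invariant, with no condition on $p$, $K$, or the dependence among covariates (Theorem~\ref{thm-inv}). The comparison of SEs extends as well (Theorems~\ref{thm-se} and~\ref{thm-glm}).
\item {\bf No other losses.} For each fixed design, we find all convex losses that admit a continuous invariant identification of \eqref{cm} (Theorem~\ref{thm-class}). Invariance for all designs forces a canonical loss even if discontinuous identifications are allowed (Theorem~\ref{thm-perm}).
\item {\bf No other main effects.} Every continuous invariant identification has the same main effects as MBCs. This yields necessary and sufficient conditions for ABCs (Corollary~\ref{cor-abc}).
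\end{enumerate}

The first item has a short proof built on classical ideas. MBCs rest on the mixed parametrization of exponential families \citep{BN1978} and the transitivity of information projections \citep{Csiszar1975}. The projection that we use was applied to model choice by \citet{Goutis1998}. For least squares it is orthogonalization, which also underlies the functional ANOVA \citep{Hooker2007,Lengerich2020}; see \citet{Rugamer2024} for orthogonalization with nonlinear links. In Example~\ref{ex-cts} with least squares, it gives the variance weights known from \citet{Angrist1998} and from weighted effect coding \citep{Nieuwenhuis2017}.

The converse is our main contribution. Its closest relative is the axiomatic work of \citet{Csiszar1991}, in which a transitivity postulate for all nested linear constraint sets singles out Bregman divergences. We are given only \emph{one} pair of nested models at \emph{one} design, and for $K=1$ only the slopes are required to agree. The answer then depends on the design.

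Section~\ref{sec-mbc} defines MBCs, Section~\ref{sec-theory} states the results, and Section~\ref{sec-conc} concludes. All proofs are in the supplement.

\section{Identification, estimation, and inference with MBCs}\label{sec-mbc}

\subsection{Designs, identifications, and losses}

The \emph{design} is the empirical distribution of the covariates. We always assume that it has \emph{full rank}: the only function in the cat-modified model that vanishes at all observed covariates is the zero function. The model is \emph{saturated} if it can take arbitrary values at the distinct observed covariate points, as in Example~\ref{ex-cat}. A \emph{reduced} cat-modified model keeps all main effects in \eqref{cm} but only some of the interactions. In every model we center the categorical main effects, so that $\sum_\ell\hat\pi_{k,\ell}\beta_{k,\ell}=0$.

A main effect is \emph{modified} if an interaction in the model can absorb it. Thus $\alpha_j$ is modified if $x_j$ occurs in an interaction, $\beta_{k,\ell}$ is modified if $C_k$ occurs in a categorical-categorical interaction, and $\alpha_0$ is modified if there is any categorical-categorical interaction. The other main effects are determined by the function $\eta$, so no constraint on the interactions can influence them. In \eqref{cm}, all main effects are modified when $K\ge2$, and exactly the slopes $\bm\alpha$ are modified when $K=1$.

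An \emph{identification} assigns to each function $\eta$ in the model one set of coefficients that represents it. The assignment may depend on the design and the loss. We call it \emph{continuous} or \emph{linear} if it is so as a function of $\eta$. ABCs, reference groups, and sum-to-zero constraints are all linear.

An identification is \emph{invariant} for a design if the cat-modified and main-only estimates of the modified main effects agree for every data set with that design, of any size, for which the cat-modified fit exists. When minimizers are not unique, we require agreement only for some pair of minimizers.

We make one standing assumption on the loss.
\begin{quote}
{\bf (R)} Each $\rho(y,\cdot):\R\to\R$ is convex. For every bounded open interval there is a finite sample whose intercept-only loss $\sum_i\rho(y_i,\cdot)$ has a nonempty set of minimizers contained in that interval.
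\end{quote}
The second part says only that an intercept can be estimated near any value. It holds for all the losses named below. Following \citet{Wedderburn1974}, we call the loss a \emph{quasi-likelihood} if it is differentiable in $t$ with
\begin{equation}\label{ql}
\rho'(y,t)=d(t)\{h(t)-\tau(y)\},
\end{equation}
where $d$ is continuous and positive, $h$ is continuous and strictly increasing, and $\tau$ is real-valued. Here $h$ is the inverse link. The loss is \emph{canonical} if we can take $d\equiv1$, and \emph{quadratic} if in addition $h$ is affine.

Logistic and Poisson regression are canonical. Probit and complementary log-log regression, and Gamma regression with the log link, are quasi-likelihoods that are not canonical. Quantile loss is not differentiable, so it is not a quasi-likelihood. Nor is Huber loss, because for $y\ne y'$ the difference $\rho'(y,\cdot)-\rho'(y',\cdot)$ vanishes at some points but not at all.

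\subsection{Parameter identification with MBCs}

Let $\bm z_i$ be the $i$th row of a full-rank design matrix for \eqref{main}, and write $\eta_i=\eta(\bm x_i,\bm c_i)$. For a quasi-likelihood loss, let $T(\eta)$ be the main-only predictor $\xi$ that solves
\begin{equation}\label{balance}
\sum_{i=1}^n\bm z_i\,d(\xi_i)\{h(\eta_i)-h(\xi_i)\}=\bm0.
\end{equation}
The outcomes do not appear in this equation.

\begin{lemma}\label{lem-T}
Equation \eqref{balance} has a unique solution, and $T$ is continuous. For a quadratic loss, $T$ is the least squares projection onto the main-only model.
\end{lemma}

MBCs require that \emph{the modified main effects of $\eta$ equal those of $T(\eta)$}. To identify the interactions, start from the ABC coefficients, marked with a superscript $A$. Then divide the change in each main effect equally among the interactions that can absorb it. For \eqref{cm}, this gives
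\begin{align*}
\gamma_{j,k,\ell}&=\gamma^A_{j,k,\ell}+\frac{\alpha_j^A-\alpha_j}{K},\\
\gamma_{k,k',\ell,\ell'}&=\gamma^A_{k,k',\ell,\ell'}+\frac{\alpha_0^A-\alpha_0}{\binom K2}+\frac{(\beta^A_{k,\ell}-\beta_{k,\ell})+(\beta^A_{k',\ell'}-\beta_{k',\ell'})}{K-1}.
\end{align*}
MBCs are therefore a continuous identification, and a linear one for quadratic loss. They need no reference group, and all interaction coefficients vanish exactly when $\eta$ is a main-only predictor.

For canonical losses the constraints are easy to read. In Example~\ref{ex-cat} they are
\[
\sum_s\hat\pi_{rs}\{h(\alpha_0+\beta_{1,r}+\beta_{2,s}+\gamma_{rs})-h(\alpha_0+\beta_{1,r}+\beta_{2,s})\}=0\quad\text{for each }r,
\]
and likewise for each $s$. The interactions may move the cell means, but they may not move the mean of any row or column. With $h(t)=t$ these are the ABCs.

In Example~\ref{ex-cts}, write $h(\eta_i)-h(\xi_i)=w_i(\eta_i-\xi_i)$ with $w_i>0$, and let $\bar x_{r,w}$ be the $w$-weighted mean of $x$ in group $r$. Eliminating the intercepts from \eqref{balance} gives
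\[
\sum_r\omega_r\gamma_r=0,\qquad\omega_r=\sum_{r_i=r}w_i(x_i-\bar x_{r,w})^2>0.
\]
Hence $\alpha_1$ is a weighted average of the group-specific slopes. For least squares, $\omega_r$ is the group size times the within-group variance, and we recover ABCs when these variances are equal.

\subsection{Estimation, inference, and sparsity with MBCs}\label{sec-est}

No constrained optimization is needed. One fits the cat-modified model in any coding and then solves \eqref{balance}, which is a main-only regression on the fitted means. The first fit may include a lasso, ridge, or other penalty on the ABC interaction coefficients $\gamma^A$. These coefficients are unchanged when a main-only predictor is added to $\eta$.

For inference, take a canonical loss with $\tau(y)=y$ and with $h'$ continuous and positive. Write $\hat\xi=T(\hat\eta)$ and $\hat\xi_i=\bm z_i^\top\hat{\bm\theta}$. Applying the delta method to the sandwich covariance of the unpenalized cat-modified fit gives (Section~\ref{sec-calc})
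\begin{equation}\label{sand}
\hat{\bm\Sigma}=\hat{\bm J}^{-1}\Big[\sum_i\{y_i-h(\hat\eta_i)\}^2\bm z_i\bm z_i^\top\Big]\hat{\bm J}^{-1},\qquad\hat{\bm J}=\sum_ih'(\hat\xi_i)\bm z_i\bm z_i^\top,
\end{equation}
as the estimated covariance of $\hat{\bm\theta}$.

\section{Theory for estimation and inference with MBCs}\label{sec-theory}

\subsection{Estimation invariance with MBCs}

\begin{theorem}\label{thm-inv}
Let the loss be canonical. For model \eqref{cm} or any reduced cat-modified model, and for every design, MBCs are invariant. The estimates of the modified main effects still equal the unpenalized main-only estimates if the cat-modified fit carries an arbitrary penalty on $\gamma^A$.
\end{theorem}

There is no equal-variance condition, no limit on the number of categorical variables, and no assumption about how the data arose. The penalty may be tuned on the data or may force some interactions to zero. A search over interactions therefore has no effect on these estimates.

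\subsection{The exact range of estimation invariance}

Our main result shows that Theorem~\ref{thm-inv} cannot be extended to further losses, except in saturated models.

\begin{theorem}\label{thm-class}
Fix any design for model \eqref{cm} and any loss satisfying {\rm(R)}.
\begin{enumerate}
\item[(a)] If the model is saturated, then a continuous invariant identification exists if and only if the loss is a quasi-likelihood.
\item[(b)] If the model is not saturated, then a continuous invariant identification exists if and only if the loss is canonical.
\item[(c)] Suppose that $K\ge2$ or that the model is not saturated. Then a linear invariant identification exists if and only if the loss is quadratic.
\end{enumerate}
Whenever a continuous invariant identification exists, MBCs are invariant, and every continuous invariant identification has the same main effects as MBCs.
\end{theorem}

The theorem holds design by design, so balancing the covariates cannot compensate for the loss. Probit regression admits invariance in a two-way table. It does not in a complete three-way table with pairwise interactions, or in an ANCOVA where some group has three distinct values of $x$. Logistic regression admits invariance in all three, but only through nonlinear constraints. Quantile and Huber regression admit it in no design.

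The case excluded in (c) has exactly $p+1$ distinct covariate values in every group, and the exclusion is necessary. Take Gamma regression with the log link, $\rho(y,t)=ye^{-t}+t$, and two groups, with $x=\pm1$ and four cells of equal size. If the fitted group slopes are $b_1$ and $b_2$, then minimizing over the intercepts shows that the main-only slope minimizes $\log\cosh(b-b_1)+\log\cosh(b-b_2)$. It equals $(b_1+b_2)/2$, which is the ABC estimate.

Since ABCs are linear, we can now say exactly when they are invariant.

\begin{corollary}\label{cor-abc}
In the setting of Theorem~\ref{thm-class}(c), ABCs are invariant if and only if the loss is quadratic and the design satisfies the following conditions. If $K=1$, the within-group covariance matrices of $\bm x$, with the group sizes as divisors, are equal. If $K\ge2$:
\begin{enumerate}
\item[(i)] $\bm x$ has mean zero in every cell of every two-way table $(C_k,C_{k'})$;
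\item[(ii)] for each $k$, the covariance matrix of $\bm x$ is the same at all levels of $C_k$; and
\item[(iii)] for distinct $k,k',k''$, the proportion of each level of $C_{k''}$ given $(C_k,C_{k'})=(\ell,\ell')$ is a function of $\ell$ plus a function of $\ell'$.
\end{enumerate}
In that case ABCs and MBCs coincide.
\end{corollary}

Thus the equal-covariance condition of \citet{Kowal2024} is also necessary. His two-way ANOVA result needs no condition because (i)--(iii) are vacuous there.

One might hope to escape Theorem~\ref{thm-class} with discontinuous constraints, or with constraints that use the sample size or the distribution of the outcome within groups. No such rule is invariant for all designs.

\begin{theorem}\label{thm-perm}
Suppose that the loss satisfies {\rm(R)} and is not canonical. Then there are two data sets for Example~\ref{ex-cts}, with two groups and identical covariates, that differ only by a permutation of the outcomes within one group and have the following properties. They have a cat-modified fit in common. Yet every main-only slope estimate for the first is strictly smaller than every main-only slope estimate for the second.
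\end{theorem}

The obstruction comes from the loss and not from the link. An analyst who wants the probit link can keep it and obtain invariance by minimizing the canonical loss $\int_0^th(u)\,du-yt$, with $h$ the normal distribution function, in place of the negative log-likelihood.

\subsection{Inference with MBCs}

For least squares, let $\hat S^2$ and $\hat S_M^2>0$ be the estimated residual variances of the cat-modified and main-only models.

\begin{theorem}\label{thm-se}
Consider least squares, any design, and model \eqref{cm} or any reduced cat-modified model. The usual SE of each modified main effect under MBCs is exactly $\hat S/\hat S_M$ times its main-only SE. It is at most the SE under ABCs in the same cat-modified model, and it is strictly smaller if $\hat S>0$ and the two estimators are different functions of the outcomes.
\end{theorem}

So the conclusions of Theorems 6 and 7 of \citet{Kowal2024} hold for all designs. For other canonical losses, the analogous comparison with the model-based main-only SE is false: in Table~\ref{tab} that SE is $0.270$, which is below $0.285$. However, that SE is not valid in general when interactions are present. The comparison does extend to the main-only sandwich covariance $\hat{\bm\Sigma}_M$, which is \eqref{sand} with $\hat\xi_i$ in place of $\hat\eta_i$.

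\begin{theorem}\label{thm-glm}
Take a canonical loss as in Section~\ref{sec-est}. Suppose that the observations are independent and identically distributed, the covariate distribution is bounded and has full rank, $\E Y^2<\infty$, and $\E(Y\mid\bm x,\bm c)=h\{\eta(\bm x,\bm c)\}$ for some $\eta$ in the (possibly reduced) cat-modified model. Let $\bm\theta_n$ be the coefficients of $T(\eta)$ for the observed design. Then $\sqrt n(\hat{\bm\theta}-\bm\theta_n)\to N(\bm0,\bm\Sigma)$ in distribution, where $\bm\Sigma$ is the almost sure limit of $n\hat{\bm\Sigma}$. Moreover, almost surely,
\[
n(\hat{\bm\Sigma}_M-\hat{\bm\Sigma})\to\bm J^{-1}\E\big[\{h(\eta)-h(\xi)\}^2\bm z\bm z^\top\big]\bm J^{-1},
\]
where $\xi$ is the limit of the main-only fit and $\bm J=\E\{h'(\xi)\bm z\bm z^\top\}$. This matrix is positive semidefinite, and it is nonzero unless $\eta$ is a main-only predictor.
\end{theorem}

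Given Theorem~\ref{thm-inv}, this is an instance of the distinction between conditional and population targets studied by \citet{Abadie2014}. The two point estimates are identical. The cat-modified model gives shorter intervals for $\bm\theta_n$ because it does not count heterogeneity as noise. For the population limit of $\bm\theta_n$, the sampling variation of the design must be included, as in \citet{White1982}.

\section{Conclusion}\label{sec-conc}

Cat-modifiers can be added to any design without moving the modified main effects if and only if the loss is canonical. The main effects that achieve this are unique, and they agree with those of ABCs whenever ABCs are invariant.

There are several caveats. First, invariance has a price in interpretation. When several slopes are modified and their covariances differ across groups, the main effect of one covariate involves the slope differences of the others. This is the contamination described by \citet{GPHK2024}. It is inherited from the main-only model, and by uniqueness no continuous invariant identification avoids it. ABCs remain the right choice when the abundance-weighted slope is the quantity of interest. Second, Theorem~\ref{thm-class} concerns the model with all pairwise cat-modifiers; for reduced models we have proved sufficiency only. Third, we have not treated nonconvex losses or links with a restricted domain.

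\clearpage
\appendix
\begin{center}\Large\bf Supplement\end{center}

\section{Proofs}\label{sec-proofs}

The converse results share one idea. Under invariance, a change in the outcomes that preserves the cat-modified fit must also preserve the main-only estimates of the modified effects. We construct such changes near a constant predictor and read off what they force on the loss.

Except in the proofs of Theorems~\ref{thm-inv}, \ref{thm-se} and~\ref{thm-glm}, the index $i$ in this section runs over the \emph{distinct} covariate points, which have proportions $\pi_i>0$. Functions on these points are vectors with inner product $\langle f,g\rangle=\sum_i\pi_if_ig_i$. Products and functions of vectors act coordinatewise, and a scalar also denotes a constant vector. Let $\M\subset\V$ be the spaces of main-only and cat-modified predictors, and let $\N=\V\cap\M^\perp$. Full rank gives $\N\ne\{0\}$. Subtracting a function of $y$, we assume $\rho(y,0)=0$.

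We use two standard facts about finite convex functions; see \citet[Theorems 10.8, 23.8 and 27.4]{Rockafellar1970}.
\begin{enumerate}
\item[(F1)] Pointwise convergence to a finite limit is locally uniform. Hence, if the limit has a nonempty bounded set of minimizers, then the sets of minimizers are eventually nonempty and lie in any given neighborhood of that set.
\item[(F2)] A vector $\eta$ in a subspace minimizes $\sum_i\pi_iF_i(\eta_i)$ over that subspace if and only if some vector of subgradients $\sigma_i\in\partial F_i(\eta_i)$ is orthogonal to it.
\end{enumerate}
A \emph{mixture} is a locally uniformly convergent sum $\sum_kw_k\rho(y_k,\cdot)$ with nonnegative weights that sum to one. By (R), there is no interval on which all the losses $\rho(y,\cdot)$ are affine. Also by (R), at every point some loss has positive one-sided derivatives and some loss has negative ones.

To \emph{smooth} an identity in a variable is to convolve it in that variable with a smooth kernel of small compact support. A continuous function is affine, or constant, if all of its smoothed versions are.

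\begin{lemma}\label{lem-mean}
Suppose that {\rm(R)} and \eqref{ql} hold with $d>0$ and with $d,h$ continuous. For $\mu\in h(\R)$, the function $F_\mu(t)=\int_0^td(u)\{h(u)-\mu\}\,du$ is a strictly convex and coercive mixture. In particular, $h$ is necessarily strictly increasing.
\end{lemma}
\begin{proof}
Let $\mu=h(t)$. Some loss increases at $t$ and some loss decreases, so $\tau$ takes values on both sides of $\mu$. Hence, for any outcome $y$, we can write $\mu$ as a finite convex combination of values of $\tau$ with positive weight on $\tau(y)$. Then $F_\mu$ is the corresponding mixture. If $F_\mu$ were affine on an interval, every $\rho(y,\cdot)$ would be affine there, contrary to (R). So $F_\mu$ is strictly convex with minimizer $t$, and is therefore coercive. For $t'>t$ we have $F_\mu'(t')>0$, which means $h(t')>h(t)$.
\end{proof}

\begin{lemma}\label{lem-alg}
For model \eqref{cm} with $K\ge2$, suppose that $mv\in\V$ for all $m\in\M$ and $v\in\N$. Then the model is saturated.
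\end{lemma}
\begin{proof}
Let $f$ be the indicator of one level of one categorical variable. Then $f\M\subset\V$ by the form of \eqref{cm}, and $f\N\subset\V$ by hypothesis, so $f\V\subset\V$. Iterating, $\mathcal A=1_{\bm c}\V$ is contained in $\V$ for the indicator $1_{\bm c}$ of each observed cell $\bm c$. The space $\mathcal A$ consists of the functions that are affine in $\bm x$ on this cell and zero elsewhere.

We claim that $1_{\bm c}$ and $1_{\bm c}\N$ span $\mathcal A$. Otherwise some nonzero $m\in\mathcal A$ is orthogonal to both. Then $m\in\V\cap\N^\perp=\M$. It is not constant on the cell, so its slope in $\bm x$ is nonzero. For $\ell\ne c_1$, the product $m\,1\{C_1=\ell\}$ is then a nonzero function of the form \eqref{cm} that vanishes on the design. This contradicts full rank.

The claim and the hypothesis give $x_j\mathcal A\subset\mathcal A$ for every $j$. So $\mathcal A$ contains all polynomials in $\bm x$ on the cell, and hence all functions on its finitely many points.
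\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem-T})]
Equation \eqref{balance} is the first-order condition for minimizing $\sum_i\pi_iF_{h(\eta_i)}(\xi_i)$ over $\M$. By Lemma~\ref{lem-mean} the minimizer exists and is unique, and by (F1) it is continuous in $\eta$. For a quadratic loss, \eqref{balance} says that $\eta-\xi\perp\M$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-inv})]
The penalty is constant along $\M$. Differentiating the objective along $\M$ at $\hat\eta$ therefore gives $\sum_{i=1}^n\bm z_i\{h(\hat\eta_i)-\tau(y_i)\}=\bm0$. Subtracting \eqref{balance} shows that $\hat\xi=T(\hat\eta)$ satisfies $\sum_{i=1}^n\bm z_i\{h(\hat\xi_i)-\tau(y_i)\}=\bm0$. This is the first-order condition for the strictly convex main-only loss, so $T(\hat\eta)$ is the main-only fit.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-class})]
Sufficiency in (b) and (c) follows from Theorem~\ref{thm-inv} and Lemma~\ref{lem-T}. For (a), saturation implies that $h(\hat\eta_i)$ is the average of $\tau(y)$ at covariate point $i$. The main-only loss is then $n\sum_i\pi_iF_{h(\hat\eta_i)}(\xi_i)$, whose minimizer is $T(\hat\eta)$.

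For necessity, let $\Phi(\eta)$ denote the modified main effects under a continuous invariant identification. Call a family $(F_i)$ of strictly convex, coercive mixtures a \emph{problem}. Its cat-modified and main-only fits are the unique minimizers of $\sum_i\pi_iF_i(\eta_i)$ over $\V$ and over $\M$. By truncating the mixtures and rounding their weights to rationals, we can write this objective as a pointwise limit of average losses of data sets with the given design. By (F1) and the continuity of $\Phi$,
\begin{equation}\label{key}
\text{if a problem has fits $\eta$ and $\xi$, then $\Phi(\eta)$ equals the modified main effects of $\xi$.}
\end{equation}
Thus two problems with the same cat-modified fit have the same main-only fit if $K\ge2$, and the same main-only slopes if $K=1$.

\medskip\noindent{\bf Step 1: the loss is a quasi-likelihood.}
Call $H$ a \emph{contrast} if it is a finite linear combination of losses whose coefficients sum to zero. We show that every loss is differentiable, and that the derivative of every contrast vanishes either everywhere or nowhere.

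These assertions involve finitely many outcomes at a time, and countably many outcomes suffice for (R). So we may assume that the set of outcomes is countable. Let $F_*$ be a mixture that gives positive weight to every outcome; rapidly decreasing weights ensure convergence. Any such mixture is strictly convex. The set $\mathcal D$ of points where $F_*$ is not differentiable is countable, and every loss is differentiable outside $\mathcal D$.

\emph{A family of problems.} Fix $u\in\R$ and a nonzero $v\in\N$. Choose outcomes $y_A,y_B$ whose losses have positive and negative one-sided derivatives, respectively, throughout $[u-1,u+1]$. For small $\delta>0$ the same is true of
\[
A=(1-\delta)\rho(y_A,\cdot)+\delta F_*,\qquad B=(1-\delta)\rho(y_B,\cdot)+\delta F_*.
\]
For $t\in(u-\frac12,u)\setminus\mathcal D$ and $s\ge0$, define $F_i=(1-w_i)A+w_iB$ by choosing $w_i$ so that $F_i'(t)=-sv_i$.

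The derivatives of $A$ and $B$ are bounded and bounded away from zero on $[u-1,u+1]$. So there is $s_0>0$, independent of $t$, such that $0<w_i<1$ for $s\le s_0$. Since $F_i-\delta F_*$ is convex and $F_*$ is strictly convex, we can decrease $s_0$ so that each $F_i$ also has negative one-sided derivatives at $u-1$ and positive ones at $u+1$. Then $(F_i)$ is a problem. Its main-only fit is the constant $t$, because $v\perp\M$. Let $\eta^s$ be its cat-modified fit, so that $\eta^0=t$.

We claim that $\max_i\eta_i^{s_0}\ge u$ whenever $t$ is close enough to $u$. Suppose that $\max_i\eta_i^{s_0}<u$, and take $\sigma\perp\V$ from (F2). Then
\[
\sigma_i+s_0v_i\le F_i'(u-)-F_i'(t)\le\max\{A'(u-)-A'(t),\,B'(u-)-B'(t)\},
\]
and the last bound tends to zero as $t\uparrow u$. Since $\sigma+s_0v\perp1$, the norm of $\sigma+s_0v$ is at most a constant times that bound. But $\sigma\perp v$ gives $\|\sigma+s_0v\|\ge s_0\|v\|$. This proves the claim.

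Fix such a $t$. By continuity in $s$, we can choose $s\le s_0$ with $\max_i\eta_i^s=u$. For this problem, fix $\sigma\perp\V$ from (F2) and a point $i$ with $\eta^s_i=u$. If $K=1$, then $\eta^s$ is affine within groups, so we may take $\bm x_i$ to be an extreme point of the convex hull of the covariates in its group.

\emph{A perturbation at one point.} For a contrast $H$ and small $\epsilon\ge0$, replacing $F_i$ by $F_i+\epsilon H$ gives another problem. We show that
\begin{equation}\label{claim}
\sigma_i\in\partial(F_i+\epsilon H)(u)\ \text{ for all small }\epsilon\ge0\quad\Longrightarrow\quad H'(t)=0.
\end{equation}
The hypothesis implies that the cat-modified fit is unchanged. If $K\ge2$, then by \eqref{key} the main-only fit is still $t$, and the first-order condition for its intercept gives $H'(t)=0$.

If $K=1$, the main-only slopes are still zero, so each group intercept minimizes the loss of its own group. The intercept is still $t$ in every group other than the group $g$ that contains $i$. In $g$ it is a continuous function $t_\epsilon$ of $\epsilon$ that equals $t$ at $\epsilon=0$. Suppose that $H'(t)\ne0$. Then $t_\epsilon\ne t$ for $\epsilon>0$, so we can choose a small $\epsilon>0$ with $t_\epsilon\notin\mathcal D$. Subtract the first-order conditions of the two main-only fits in the directions given by the coordinates of $\bm x-\bm x_i$. The term in $H$ drops out, leaving
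\[
\sum_{j\in g}\pi_j\{F_j'(t_\epsilon)-F_j'(t)\}(\bm x_j-\bm x_i)=\bm0.
\]
By strict convexity, the coefficients are nonzero and share a sign. The group has at least two points, so $\bm x_i$ is a convex combination of the others. This contradicts the choice of $i$ and proves \eqref{claim}.

\emph{Consequences.} Suppose that $u\in\mathcal D$. Then $\partial F_i(u)$ is an interval of positive length that contains $\sigma_i$. The contrast $H_0=\rho(y_A,\cdot)-\rho(y_B,\cdot)$ has positive one-sided derivatives on $[u-1,u+1]$. The hypothesis of \eqref{claim} holds for $H_0$ if $\sigma_i$ is not the left endpoint of $\partial F_i(u)$, and for $-H_0$ if it is. Either way $H_0'(t)=0$, a contradiction. So $\mathcal D$ is empty, and every loss is continuously differentiable.

Now \eqref{claim} shows that $H'(u)=0$ implies $H'(t)=0$ for all $t<u$ near $u$. The same argument with minima in place of maxima covers $t>u$. The zero set of $H'$ is thus open and closed, so it is empty or all of $\R$.

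It follows that evaluation at zero is injective on the nonzero vector space of derivatives of contrasts. This space is therefore spanned by one continuous positive function $d$. Fix an outcome $y_0$, define $\tau$ by $\rho'(y_0,\cdot)-\rho'(y,\cdot)=\tau(y)d$, and put $h=\rho'(y_0,\cdot)/d$. This gives \eqref{ql}, and $h$ is strictly increasing by Lemma~\ref{lem-mean}. Part (a) is proved.

\medskip\noindent{\bf Step 2: uniqueness.}
For a vector $\mu$ with coordinates in the open interval $h(\R)$, call $(F_{\mu_i})$ the problem with \emph{means} $\mu$. Its vector of derivatives at $\eta$ is $d(\eta)\{h(\eta)-\mu\}$. For any $\eta\in\V$, the problem with means $h(\eta)$ has fits $\eta$ and $T(\eta)$. By \eqref{key}, $\Phi(\eta)$ equals the modified main effects of $T(\eta)$. So $\Phi$ agrees with MBCs, which proves the last assertion of the theorem.

\medskip\noindent{\bf Step 3: part (b) for $K\ge2$.}
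Write $1/d=\phi\circ h$. We first check that $\phi$ is locally Lipschitz. Given a compact interval, choose $\mu_-,\mu_+\in h(\R)$ below and above the values of $h$ on it. There, $d(h-\mu_-)$ is positive and increasing, while $d(\mu_+-h)$ is positive and decreasing. So for $t_1<t_2$ in the interval,
\[
\frac{h(t_1)-\mu_-}{h(t_2)-\mu_-}\le\frac{d(t_2)}{d(t_1)}\le\frac{\mu_+-h(t_1)}{\mu_+-h(t_2)},
\]
which gives the Lipschitz property. If $d$ is not constant, then $\phi$ consequently has a nonzero derivative at some point $h(t)$. We show that the model must then be saturated.

Take a nonzero $v\in\N$, and let $\kappa$ be an antiderivative of $h$. For small $s>0$, let $\eta^s$ minimize $\sum_i\pi_i[\kappa(\eta_i)-\{h(t)+sv_i\}\eta_i]$ over $\V$, and put $q^s=h(\eta^s)-h(t)$. By (F1), $q^s\to0$ as $s\downarrow0$. By (F2), the projection of $q^s$ onto $\V$ is $sv$. In particular, $q^s\ne0$ and $q^s\perp\M$.

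For $e\perp\V$ and small $\epsilon$, consider the means $h(\eta^s)+\epsilon e/d(\eta^s)$. The cat-modified fit is $\eta^s$ for every such $\epsilon$. The main-only fit is the constant $t$ when $\epsilon=0$, and hence for every such $\epsilon$ by \eqref{key}. Therefore $e/d(\eta^s)\perp\M$. As $e\perp\V$ was arbitrary, $m/d(\eta^s)\in\V$ for all $m\in\M$, and so
\[
m\big[\phi\{h(t)+q^s\}-\phi\{h(t)\}\big]\in\V.
\]
Let $q$ be a limit point of $q^s/\|q^s\|$ as $s\downarrow0$. Dividing by $\|q^s\|$ and using $\phi'\{h(t)\}\ne0$, we get $mq\in\V$ for all $m\in\M$. Taking $m=1$ shows that $q$ equals its projection onto $\V$, so $q$ is a nonzero multiple of $v$. Hence $mv\in\V$ for all $m\in\M$ and $v\in\N$, and Lemma~\ref{lem-alg} shows that the model is saturated.

\medskip\noindent{\bf Step 4: part (b) for $K=1$.}
Since the model is not saturated, there are a group, say the first, and a vector $\bm b_0$ such that $(\bm b_0^\top\bm x)^2$ is not affine on the points of that group. Otherwise, by polarization, the affine functions on each group would be closed under products and would include all functions. Choose $e\perp\V$ supported on the first group with $\langle e,(\bm b_0^\top\bm x)^2\rangle\ne0$.

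Fix $t_0$, and let $G(t)=\int_0^td(u)\,du$. For $(t,\epsilon)$ near $(t_0,0)$, give the first group the means $h(t)+\epsilon e_i$. The cat-modified fit on this group is then the constant $t$, whatever the value of $\epsilon$. Minimizing the loss of this group over its intercept gives
\[
P_\epsilon(\bm b)=\min_a\sum_{i\in\text{group }1}\pi_i\big\{F_{h(t)}(a+\bm b^\top\bm x_i)-\epsilon e_iG(a+\bm b^\top\bm x_i)\big\}.
\]
This function is convex and is touched from above at every point by a differentiable function, so it is differentiable. By (F1), $\nabla P_0(\bm b)\to\bm0$ as $(t,\bm b)\to(t_0,\bm0)$.

Given $(t,\bm b)$, put $\xi_i=t_0+\bm b^\top\bm x_i$, and let $\tilde{\bm x}_i$ be $\bm x_i$ minus its group mean. Give the other groups the means $h(\xi_i)+\bm\lambda^\top\tilde{\bm x}_i/d(\xi_i)$, where $\bm\lambda$ solves
\[
\Big(\sum_{i\notin\text{group }1}\pi_i\tilde{\bm x}_i\tilde{\bm x}_i^\top\Big)\bm\lambda=\nabla P_0(\bm b).
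\]
The matrix is invertible by full rank, and these means lie in $h(\R)$ for $(t,\bm b)$ near $(t_0,\bm0)$. At the slope $\bm b$, the optimal intercepts of the other groups all equal $t_0$. Their loss, minimized over intercepts, has gradient $-\nabla P_0(\bm b)$ there. So the main-only slope is $\bm b$ when $\epsilon=0$, and by \eqref{key} it is $\bm b$ for all small $\epsilon$.

We conclude that $\nabla P_\epsilon=\nabla P_0$ on a ball about $\bm0$, which can be taken to be the same for all $t$ near $t_0$. Since $e\perp1$, we also have $P_\epsilon(\bm0)=P_0(\bm0)$. Thus $P_\epsilon=P_0$ on the ball. If $a$ attains the minimum in $P_0(\bm b)$, then
\[
P_0(\bm b)=P_\epsilon(\bm b)\le P_0(\bm b)-\epsilon\langle e,G(a+\bm b^\top\bm x)\rangle
\]
for both signs of $\epsilon$. Hence $\langle e,G(a+\bm b^\top\bm x)\rangle=0$.

Every $(a,\bm b)$ near $(t_0,\bm0)$ arises in this way. Indeed, choose $t$ so that $h(t)$ is the average of $h(a+\bm b^\top\bm x_i)$ over the first group, with weights proportional to $\pi_id(a+\bm b^\top\bm x_i)$. Now put $\bm b=s\bm b_0$, smooth the identity in $a$, and differentiate twice in $s$ at zero. Because $\langle e,(\bm b_0^\top\bm x)^2\rangle\ne0$, the smoothed versions of $G$ have zero second derivative near $t_0$. Since $t_0$ was arbitrary, $d=G'$ is constant, and it can be absorbed into $h$ and $\tau$.

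\medskip\noindent{\bf Step 5: part (c).}
Let $\Phi$ be linear, and first let $K\ge2$. By Step 2, $T$ is a linear map from $\V$ onto $\M$ that fixes $\M$. Take $v\ne0$ in its kernel. Then $T(\xi+sv)=\xi$, that is,
\begin{equation}\label{lin}
d(\xi)\{h(\xi+sv)-h(\xi)\}\perp\M\qquad\text{for all }\xi\in\M,\ s\in\R.
\end{equation}
Taking $\xi=t$ constant and pairing with $1$ gives $\sum_i\pi_ih(t+sv_i)=h(t)$. Smoothing in $t$ and differentiating twice in $s$ at zero shows that $h$ is affine. Then \eqref{lin} gives $\langle d(t+sm)v,m'\rangle=0$ for all $t,s\in\R$ and $m,m'\in\M$. The span of the products $mm'$ contains $\V$, so we can choose $m,m'$ with $\langle v,mm'\rangle\ne0$. Smoothing in $t$ and differentiating once in $s$ at zero shows that $d$ is constant. The loss is therefore quadratic.

Now let $K=1$ and let the model be unsaturated, so that we may take $d\equiv1$ by (b). Write $\eta=a_r+\bm b_r^\top\bm x$ in group $r$. Since $\Phi$ is linear and returns the common slope on $\M$, we have $\Phi(\eta)=\sum_r\bm W_r\bm b_r$ for matrices with $\sum_r\bm W_r=\bm I$. If $\Phi(\eta)=\bm0$, then $T(\eta)$ is constant within groups, and \eqref{balance} gives
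\begin{equation}\label{zero}
\sum_i\pi_i\tilde{\bm x}_ih(\eta_i)=\bm0.
\end{equation}

The matrix $\bm I-\bm W_1$ is invertible. To see this, suppose that it annihilates $\bm b$, and take $\bm b_1=\bm0$ and $\bm b_r=\bm b$ for $r>1$. Multiplying \eqref{zero} by $\bm b^\top$ gives a vanishing sum of within-group covariances between $\bm b^\top\bm x$ and strictly increasing functions of $\bm b^\top\bm x$. By full rank, $\bm b=\bm0$.

So for any $\bm b_1$ we can choose the other slopes to make $\Phi(\eta)=\bm0$ for all values of the intercepts. By \eqref{zero}, $\sum_{i\in\text{group }1}\pi_i\tilde{\bm x}_ih(a_1+\bm b_1^\top\bm x_i)$ does not depend on $a_1$. Smooth in $a_1$ and differentiate in $\bm b_1$ at $\bm0$. The covariance matrix in the first group is nonsingular, so the smoothed versions of $h$ have constant derivative. Hence $h$ is affine.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor-abc})]
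By Theorem~\ref{thm-class}, ABCs are invariant if and only if the loss is quadratic and their modified main effects are those of the orthogonal projection $T(\eta)$ for all $\eta$. They then coincide with MBCs.

For $K=1$, let the groups have slopes $\bm b_r$ and covariance matrices $\bm S_r$, and put $\bar{\bm S}=\sum_r\hat\pi_r\bm S_r$. The ABC slope is $\sum_r\hat\pi_r\bm b_r$, and the slope of $T(\eta)$ is $\bar{\bm S}^{-1}\sum_r\hat\pi_r\bm S_r\bm b_r$. These agree for all $\bm b_r$ if and only if every $\bm S_r$ equals $\bar{\bm S}$.

For $K\ge2$, the requirement is that each ABC-constrained interaction be orthogonal to $\M$. Let $\hat\E$ denote expectation under the design. The terms $x_j\gamma_{j,k,C_k}$ are all orthogonal to $m$ if and only if $\hat\E(x_jm\mid C_k)$ is constant. For $m=1\{C_k=\ell\}$, this forces $\hat\E(\bm x\mid C_k)=\bm0$ for every $k$. For $m=1\{C_{k'}=\ell\}$, the constant must then be $\hat\E(x_jm)=0$, which is (i). For $m=x_{j'}$, the condition is (ii). Conversely, (i) and (ii) give all these orthogonality relations.

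The terms $\gamma_{k,k',C_k,C_{k'}}$ range over the functions of $(C_k,C_{k'})$ that are orthogonal to all additive functions of this pair. So they are all orthogonal to $m$ if and only if $\hat\E(m\mid C_k,C_{k'})$ is additive. Given (i), this holds for all $m\in\M$ if and only if (iii) holds.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-perm})]
We first construct two versions of group 1, with total losses $f(a,b)$ and $\tilde f(a,b)$ at intercept $a$ and slope $b$. They will have a common minimizer $(t,0)$. In addition, $P(b)=\min_af(a,b)$ and $\tilde P(b)=\min_a\tilde f(a,b)$ will satisfy
\begin{equation}\label{prof}
\tilde P(0)=P(0),\qquad\tilde P(b_0)<P(b_0)\quad\text{for some }b_0>0.
\end{equation}
In both cases below, $f(\cdot,0)=\tilde f(\cdot,0)$ is coercive. By joint convexity, $f(\cdot,b)$ and $\tilde f(\cdot,b)$ are then coercive for every $b$, so these minima are attained.

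\emph{Case 1: some difference $G=\rho(y_1,\cdot)-\rho(y_0,\cdot)$ is not affine.} Let $\Delta(a,b)=G(a-b)-2G(a)+G(a+b)$. After exchanging $y_0$ and $y_1$ if necessary, there are $b_0>0$ and a bounded open interval $U$ on which $\Delta(\cdot,b_0)<0$. Take a sample from (R) for $U$, replicate it many times, and add two copies each of $y_0$ and $y_1$. By (F1), the total loss $F$ of the resulting sample $\mathcal S$ still has a nonempty set of minimizers contained in $U$.

Place one copy of $\mathcal S$ at each of $x=\pm1$ and $N$ copies at $x=0$, so that $f(a,b)=F(a-b)+NF(a)+F(a+b)$. For large $N$, the minimizers of $f(\cdot,b_0)$ lie in $U$. For the second version, swap a $y_0$ at each of $x=\pm1$ with a $y_1$ at $x=0$. Then $\tilde f=f+\Delta$, which gives \eqref{prof}.

Let $t$ minimize $F$, and choose subgradients $\sigma_y\in\partial\rho(y,\cdot)(t)$ that sum to zero over $\mathcal S$. Their totals at $x=-1,0,1$ are zero in the first version and $(\sigma_{y_1}-\sigma_{y_0})(1,-2,1)$ in the second. Both vectors sum to zero against $1$ and against $x$. So $(t,0)$ minimizes both $f$ and $\tilde f$.

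\emph{Case 2: all such differences are affine.} Then $\rho(y,t)=\kappa(t)-\tau(y)t$, and $\kappa$ is strictly convex by (R). Since the loss is not canonical, $\kappa$ fails to be differentiable at some $t$. By (R), there are outcomes with $\tau(y_0)<\kappa'(t-)$ and $\tau(y_1)>\kappa'(t+)$. Let $\mathcal S$ be a large sample of these two outcomes whose average $\tau$ is interior to $\partial\kappa(t)$. Place $\mathcal S$ at $x=0$ and at $x=1$. For the second version, swap a $y_0$ at $x=1$ with a $y_1$ at $x=0$. Both averages stay in $\partial\kappa(t)$, so $(t,0)$ minimizes both losses. Also $\tilde f=f-\{\tau(y_1)-\tau(y_0)\}b$, which gives \eqref{prof}.

\emph{The second group.} The convex functions $P$ and $\tilde P$ are minimized at zero. By \eqref{prof}, there is $b_1\in(0,b_0)$ at which both are differentiable and $0\le\tilde P'(b_1)<P'(b_1)$.

Take samples from (R) for the intervals $(-2,-1)$ and $(1,2)$, with total losses $F_-$ and $F_+$. The convex function $q(u)=\min_a\{F_-(a)+F_+(a+u)\}$ is coercive and has only positive minimizers, so $q'(0+)<0$. Choose $\lambda>0$ with $\tilde P'(b_1)<-\lambda q'(0+)<P'(b_1)$. In both data sets, let group 2 consist of $m$ copies of the first sample at $x=0$ and $m$ copies of the second at $x=\lambda/m$.

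The loss of group 2, minimized over its intercept, is $Q(b)=mq(\lambda b/m)$. Its one-sided derivatives at $b_1$ tend to $\lambda q'(0+)$ as $m\to\infty$. So for large $m$, the one-sided derivatives at $b_1$ are positive for $P+Q$ and negative for $\tilde P+Q$. Both functions are convex and coercive. Hence main-only slope estimates exist, and they lie below $b_1$ for the first data set and above $b_1$ for the second. The cat-modified model is fitted separately in each group, so the two data sets share a cat-modified fit.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-se})]
Regard $\M$ as a subspace of $\R^n$. The usual SE of a least squares estimator $\bm a^\top\bm y$ is $\|\bm a\|$ times the estimated residual standard deviation. By Theorem~\ref{thm-inv}, the MBC and main-only estimators have the same vector $\bm a$, which lies in $\M$. This gives the ratio $\hat S/\hat S_M$. The ABC estimator $\bm a_A^\top\bm y$ agrees with $\bm a^\top\bm y$ whenever $\bm y\in\M$. Hence $\bm a_A-\bm a\perp\M$, and $\|\bm a_A\|^2=\|\bm a\|^2+\|\bm a_A-\bm a\|^2$.
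\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-glm})]
Centering the categorical main effects is a linear change of coordinates that converges almost surely to an invertible limit. We may therefore use a fixed coding $\bm z$. Let $\kappa'=h$. Since $\eta$ is bounded, $\kappa(t)-h(\eta)t\ge a_1|t|-a_2$ for some constants $a_1,a_2>0$. So $\E\{\kappa(\bm z^\top\bm\theta)-h(\eta)\bm z^\top\bm\theta\}$ has a unique minimizer $\bm\theta_\infty$. Put $\xi=\bm z^\top\bm\theta_\infty$.

By the strong law and (F1), both $\hat{\bm\theta}$ and $\bm\theta_n$ converge almost surely to $\bm\theta_\infty$. In the same way, $\hat\eta$ eventually exists and converges to $\eta$. Subtracting the equations for $\hat{\bm\theta}$ and $\bm\theta_n$ gives
\[
\frac1n\sum_i\bm z_i\{h(\bm z_i^\top\hat{\bm\theta})-h(\bm z_i^\top\bm\theta_n)\}=\frac1n\sum_i\bm z_i\varepsilon_i,\qquad\varepsilon_i=y_i-h(\eta_i).
\]
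The left side is $\{\bm J+o(1)\}(\hat{\bm\theta}-\bm\theta_n)$. The central limit theorem gives the normal limit, with $\bm\Sigma=\bm J^{-1}\E(\varepsilon^2\bm z\bm z^\top)\bm J^{-1}$.

The fitted means converge uniformly over the bounded covariates. Hence $n\hat{\bm\Sigma}\to\bm\Sigma$, and $n\hat{\bm\Sigma}_M$ converges to the same expression with $\varepsilon+h(\eta)-h(\xi)$ in place of $\varepsilon$. The cross term vanishes because $\E(\varepsilon\mid\bm x,\bm c)=0$. Finally, $\bm z$ includes an intercept, so the limiting difference is zero only if $\eta=\xi$.
\end{proof}

\section{Additional calculations}\label{sec-calc}

\emph{Formula \eqref{sand}.} Let $\bm X$ be a full-rank cat-modified design matrix, and write the main-only design matrix as $\bm Z=\bm X\bm R$. Let $\bm W=\mathrm{diag}\{h'(\hat\eta_i)\}$, and let $\bm\Omega$ be the diagonal matrix of squared residuals. The cat-modified sandwich covariance is $(\bm X^\top\bm W\bm X)^{-1}\bm X^\top\bm\Omega\bm X(\bm X^\top\bm W\bm X)^{-1}$. Differentiating \eqref{balance} shows that the Jacobian of $\hat{\bm\theta}$ with respect to the cat-modified coefficients is $\hat{\bm J}^{-1}\bm Z^\top\bm W\bm X=\hat{\bm J}^{-1}\bm R^\top(\bm X^\top\bm W\bm X)$. The delta method then gives $\hat{\bm J}^{-1}\bm Z^\top\bm\Omega\bm Z\hat{\bm J}^{-1}$.

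\emph{Table~\ref{tab}.} The log odds ratios at $s=1,2$ are $\log11$ and $\log(9/49)$, with estimated variances $1/0.99+1/9$ and $2/21$. The reference group estimate is the first of these, and the ABC estimate is their average.

The main-only fit matches the row and column totals, so its fitted counts are $u$, $11-u$, $71-u$, $29+u$. Equating the two fitted odds ratios gives
\[
\frac{(11-u)(100-u)}{u(89+u)}=\Big(\frac{29+u}{71-u}\Big)^2.
\]
Thus $u\approx8.054$, and the common log odds ratio is $-1.060$. After eliminating the two intercepts, the information for this coefficient is $13.72$. The middle term of the sandwich is $15.26$ with cat-modified residuals and $15.81$ with main-only residuals. These values give the SEs $0.270$, $0.285$ and $0.290$, respectively.

\end{document}
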